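\documentclass[reprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OB}{\overline{\mathcal{O}}}

\begin{document}

\title{Spread Thin: the electroweak $\eta_W$ as a continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vanishing of the electroweak topological susceptibility has been
attributed to a pseudoscalar $\eta_W$, either a hydrogen--antihydrogen
superposition or an ultralight pseudo-Goldstone boson. We determine which
states are responsible. Hydrogen contributes exactly zero for three
generations, and a fraction below $10^{-10}$ for one. For QCD and QED with a
't~Hooft vertex of strength $\kappa$, we prove a bound that holds to all orders
in $\kappa$ and uniformly in the volume, assuming the Vafa--Witten positivity
conditions and reflection positivity. It limits ultralight states to
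$O(\kappa^4\ln^8\kappa)$, out of a total of order $\kappa^2$. The
susceptibility is cancelled by a continuum with $B=L=\pm3$, which opens at
$2.81$~GeV.
\end{abstract}

\maketitle

\section{Introduction}
A Yang--Mills vacuum angle $\theta$ is unphysical when an anomalous $\U(1)$
symmetry can shift it, and the topological susceptibility then vanishes. In
quantum chromodynamics (QCD) with massless quarks and many colours, one
particle accounts for this: the exchange of the $\eta'$ cancels the
susceptibility of the pure gauge theory \cite{WV}.

In the Standard Model (SM), the $\SU(2)_L$ angle is removed by $B+L$
\cite{AJ,SV}. Reasoning from the Higgs mechanism for the Chern--Simons
three-form \cite{Dvali}, Dvali, Kobakhidze and Sakhelashvili argued that an
analogue of the $\eta'$ must exist. They suggested that this $\eta_W$ is the
phase of a condensate of the 't~Hooft operator \cite{DKS1,DKS2}. Cacciapaglia,
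Sannino and Turner proposed instead that no new particle is needed, and
identified $\eta_W$ with the CP-odd combination of hydrogen and antihydrogen
\cite{CST}. They kept one generation and left open how much of the
susceptibility atoms can saturate. The first proposal is constrained by
stellar cooling \cite{Davoudiasl}, while the second has been questioned because
the mass of hydrogen does not come from instantons \cite{DKS2}. A recent review
regards the origin of $\eta_W$ as unsettled \cite{Review}.

The work closest to ours is by Hebecker and Henkenjohann \cite{HH}. For a
Higgsed theory whose 't~Hooft vertex is a fermion bilinear, they found
two-fermion exchange and no boson at second order in the vertex. They noted
that a multi-fermion vertex could still generate a boson non-perturbatively,
although they did not expect this at weak coupling. No finite order can decide
the matter, since a pseudo-Goldstone boson would make the expansion singular in
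the infrared.

In this letter we compute the share of hydrogen, and we bound the share of all
light states without expanding in the vertex. We confirm the conclusion of
Ref.~\cite{CST} that no new particle is needed, now with all three generations,
but we find that the relevant states form a continuum.

\section{The Screening of the Electroweak Susceptibility}
We start by defining how much a given state contributes. Let $\theta$ depend on
position. Below the weak scale, instantons generate the 't~Hooft vertex
\cite{tHooft}, and the Euclidean action for $N$ generations is
\begin{equation}\label{eq:S}
 S=S_0-\kappa\int d^4x\,\big(e^{i\theta}\OO+e^{-i\theta}\OB\big)\,.
\end{equation}
Here $S_0$ conserves $B$ and $L$, and $\kappa>0$ is proportional to
$e^{-2\pi/\alpha_W}\simeq10^{-81}$. The gauge-invariant scalar
$\OO\sim(qqql)^N$ contains $3N$ quark fields, $N$ lepton fields and no
conjugate fields. We drop couplings of the form $\mathcal K^\mu\partial_\mu\theta$
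with $B$-neutral $\mathcal K^\mu$. They exist without instantons, vanish for
constant $\theta$, and give no potential to a Goldstone boson.

The susceptibility is the integral of
\begin{equation}\label{eq:chi}
 \chi(x)=-\frac{\delta^2\ln Z}{\delta\theta(x)\delta\theta(0)}
 =\kappa\langle\OO+\OB\rangle\delta^4(x)-\langle Q(x)Q(0)\rangle\,,
\end{equation}
where $Q=i\kappa(\OO-\OB)$ is the instanton part of the topological density. A
baryon rotation removes a constant $\theta$, so $\langle Q\rangle=0$ and
$\int\chi=0$. The contact term is therefore cancelled by the states that $Q$
creates, as in QCD \cite{Seiler}. For $x\neq0$, we write the
K\"all\'en--Lehmann representation as
\begin{equation}\label{eq:KL}
 \langle Q(x)Q(0)\rangle=\int dw(s)\,s\,\Delta_s(x)\,,\qquad dw\geq0\,,
\end{equation}
with $\Delta_s$ the scalar propagator of mass $\sqrt s$. Since
$\int d^4x\,s\Delta_s=1$, a particle $n$ lowers the susceptibility by
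\begin{equation}\label{eq:wn}
 w_n=|\langle0|Q|n\rangle|^2/m_n^2\,.
\end{equation}
We call this its \emph{weight}, and denote by $w(M)$ the weight of all states
of mass at most $M$. A pseudo-Goldstone boson with potential
$\frac12\chi_0(\theta-N\eta/f)^2$ carries the whole weight,
\begin{equation}\label{eq:PGB}
 w_\eta=\chi_0=f^2m_\eta^2/N^2\,.
\end{equation}

Light states are detected by the susceptibility left unscreened inside a radius
$R$. Using $\int\chi=0$ and integrating Eq.~\eqref{eq:KL} over $|x|>R$,
\begin{equation}\label{eq:T}
 T(R)\equiv\int_{|x|\leq R}\!d^4x\,\chi(x)=\int dw(s)\,k(\sqrt s R)\,,
\end{equation}
where $k(z)=z^2K_2(z)/2$. We have $k(0)=1$ and
$(e^zk)'=e^zz^2(K_2-K_1)/2\geq0$. Hence $k(z)\geq e^{-z}$, and
\begin{equation}\label{eq:wT}
 w(M)\leq e^{MR}\,T(R)\,.
\end{equation}

\section{The Hydrogen Atom: a Vanishing Weight}
For $N=3$, the rotation $e^{2\pi iB/3}$ shifts $\theta$ by $2\pi$. It is an
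exact $\mathbb Z_3$ symmetry of the full SM, known for making the proton stable
\cite{Koren}. The vacuum and the topological density $W\widetilde W$ are
invariant, whereas hydrogen acquires the phase $e^{2\pi i/3}$. Therefore
\begin{equation}\label{eq:Z3}
 \langle0|W\widetilde W|H\rangle=\langle0|W\widetilde W|\overline H\rangle=0\,,
\end{equation}
and likewise for $Q$. This holds for every atomic level, for any number of
instantons, and for Dirac or Majorana neutrinos. Integrating out heavy
generations cannot break an exact symmetry, in agreement with the remark in
Ref.~\cite{DKS2} that it produces no shorter vertex. The state proposed in
Ref.~\cite{CST} is thus absent from the topological correlator of the SM.

In a world with one generation the state does couple, and we can carry out the
matching asked for in Ref.~\cite{CST}. In terms of left-handed fields, take
\begin{equation}
 \OO=\epsilon_{abc}(u^ad^b)\,(u^ce-d^c\nu)\,.
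\end{equation}
Confinement replaces $\epsilon_{abc}(u^ad^b)u^c$ by $\beta\,p_L$, with
$|\beta|=0.0144(3)(21)$~GeV$^3$ at a scale of 2~GeV \cite{Aoki}. We then use
the standard non-relativistic reduction, applied to hydrogen decay in
Ref.~\cite{Hdecay}. Each chiral field is $1/\sqrt2$ times a Pauli field. The
spin contraction gives $\sqrt2\,\Psi(0)$ on a singlet with wavefunction $\Psi$,
and relativistic normalisation adds $\sqrt{2m_H}$. At leading order in
$\alpha$,
\begin{equation}
 |\langle0|\OO|H_{1s}\rangle|^2=\beta^2m_H|\Psi(0)|^2\,,\quad
 |\Psi(0)|^2=\frac{(\alpha m_e)^3}{\pi}\,.
\end{equation}
The CP-even combination decouples from $Q$, and the CP-odd one has
\begin{equation}\label{eq:wH}
 w_H=\frac{2\kappa^2\beta^2(\alpha m_e)^3}{\pi m_H}
 \simeq7\times10^{-21}\,\kappa^2\ \text{GeV}^8\,.
\end{equation}
Summing over all $ns$ levels multiplies this by $\zeta(3)$.

The same operator creates an unbound proton and electron. With
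non-relativistic normalisation, the spin sum of $|\langle0|p_Le_L|pe\rangle|^2$
is $2p_p\!\cdot p_e/(4E_pE_e)=1/2$ for a slow proton. Electron energies up to
$E$, with $m_e\ll E\ll m_p$, then contribute
$\frac12\int d^3p_e/(2\pi)^3=E^3/12\pi^2$, where the atom contributes
$|\Psi(0)|^2/2$. The ratio of the weights is
\begin{equation}\label{eq:ratio}
 \frac{w_H}{w_{pe}(E)}\simeq6\pi\Big(\frac{\alpha m_e}{E}\Big)^3\,,
\end{equation}
independent of $\kappa$ and $\beta$. It equals $4\times10^{-11}$ already at
$E=30$~MeV. As all weights are positive, hydrogen carries less than $10^{-10}$
of the total even for $N=1$.

\section{The Pseudo-Goldstone Boson: a Bound to All Orders}
A pseudo-Goldstone boson would be $\mathbb Z_3$ neutral, so excluding it takes
a dynamical argument. Let $S_0$ describe QCD and QED, with massive charged
fermions, free neutrinos and $\theta_{\rm QCD}=0$. At $\kappa=0$, Vafa and
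Witten showed that baryon number is unbroken \cite{VW}. Their theorem does not
cover the scenario of Refs.~\cite{DKS1,DKS2}. There the condensate is generated
by the vertex itself, and the chiral vertex makes the measure complex. We
overcome this by combining their estimates with reflection positivity.

We use a lattice of unit spacing and side $L$, a power of two, with
antiperiodic fermions and an on-site vertex. We assume three properties of
$S_0$:
\begin{itemize}
\item[1)] The gauge-field measure, including the determinants of the Dirac
operators $D_f$, is positive.
\item[2)] In every gauge field, $\|D_f^{-1}\|\leq g_f\equiv1/m_f$ for charged
leptons. For quarks, there is a $\mu>0$ such that
\begin{equation}\label{eq:CT}
 \big\|\big(e^{\phi/3N}D_f\,e^{-\phi/3N}\big)^{-1}\big\|\leq g_f\equiv2/m_f
\end{equation}
for every real $\phi_x$ that changes by at most $\mu$ along each link. We call
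such a $\phi$ \emph{admissible}.
\item[3)] The theory is reflection positive about the planes midway between
sites, with the reflection exchanging $\OO$ and $\OB$.
\end{itemize}
The first two are the inputs of Ref.~\cite{VW}, and the third expresses
unitarity.

All three hold for Wilson or naive fermions with positive bare masses. There
$\frac12(D_f+D_f^\dagger)\geq m_f$, so $\|D_f^{-1}\|\leq1/m_f$. The determinant
is real and has no zero as $m_f$ increases, so it is positive. Conjugating by
$e^{\phi/3N}$ \cite{CT} changes $D_f$ by at most $4(e^{\mu/3N}-1)$ in norm.
Thus Eq.~\eqref{eq:CT} holds with
\begin{equation}\label{eq:mu}
 \mu=3N\ln(1+m_q/8)\,,
\end{equation}
where $m_q$ is the lightest quark mass. Property 3) is established in
Ref.~\cite{OS}. These Wilson fermions are heavy and the naive ones are doubled.
For the physical quark spectrum we assume, in the manner of Ref.~\cite{VW},
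that the formal continuum properties 1)--3) survive regularisation.

For neutrinos, let $g_\nu$ be the diagonal element of $|D_\nu^{-1}|$, which
stays finite even at zero mass. Expand $\OO$ in monomials of field components,
with coefficients $c_I$, and choose
\begin{equation}\label{eq:r}
 r\geq\sum_I|c_I|\prod_{f\in I}g_f^{1/2}\,,\qquad y=\kappa^2r^2\,,
\end{equation}
with the same inequality for $\OB$. Set $R=\mu^{-1}\ln(1/y)$, and let $\ell$ be
the smallest power of two with $\ell\geq4R$. Suppose that $R\geq2$ and
$y\ell^4\leq1/20$, as is true for all small $\kappa$. Our main result is that,
for all sufficiently large $L$,
\begin{align}
 |\langle\OO\rangle|&\leq30\,r^2\kappa\,,\label{eq:cond}\\
 |T(R)|&\leq9\,y^2\ell^8\,.\label{eq:main}
\end{align}
The proof takes four steps.

\emph{The partition function.} Let $Z[j,\bar j]$ be the partition function
with $\exp\sum_x(j_x\OO_x+\bar j_x\OB_x)$ inserted, for independent complex
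sources. Write $Z_0=Z[0,0]$ and $Z_\kappa=Z[\kappa,\kappa]$. We claim that, for
every admissible $\phi$,
\begin{equation}\label{eq:Zbound}
\begin{split}
 |Z[j,\bar j]|&\leq Z_0\exp\sum_x\mathcal E_x\,,\\
 \mathcal E_x&=\tfrac12r^2\big(|j_x|^2e^{-2\phi_x}+|\bar j_x|^2e^{2\phi_x}\big)\,.
\end{split}
\end{equation}

Fix the gauge field and rescale the quarks, $\psi\to e^{-\phi/3N}\psi$ and
$\bar\psi\to e^{\phi/3N}\bar\psi$. The determinants do not change, and the
sources become $j'=je^{-\phi}$ and $\bar j'=\bar je^{\phi}$. Let $G$ equal
$g_f$ times the identity on each charged flavour, and $|D_\nu^{-1}|$ on
neutrinos. By property 2), the rescaled propagator $P$ obeys
$\|G^{-1/2}PG^{-1/2}\|\leq1$.

The insertion is a product $A(\psi)\bar A(\bar\psi)$, where
$A=\prod_xe^{j'_x\OO_x}$ and $\bar A=\prod_xe^{\bar j'_x\OB_x}$. Regard both as
vectors in an exterior algebra, in which the scalar product of two monomials is
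the corresponding minor of $G$ (of its transpose for $\bar A$). By Wick's
theorem, the fermionic average pairs them through the minors of $P$, that is,
through its exterior powers. Exterior powers of a contraction are contractions,
so
\begin{equation}\label{eq:CS}
 |\langle A\bar A\rangle|\leq\|A\|\,\|\bar A\|\,.
\end{equation}
This is a form of the Gram bound used in constructive field theory \cite{GK}.

Now expand $A=\sum_{\{n_x\}}\prod_x(j'_x\OO_x)^{n_x}/n_x!$. Different terms are
orthogonal, because they differ in the number of quarks at some site and $G$ is
diagonal on quarks. By Hadamard's inequality, a monomial has norm at most
$\prod g_f^{1/2}$. Together with Eq.~\eqref{eq:r}, this gives
\begin{equation}
 \|A\|^2\leq\prod_x\sum_{n}\frac{(r|j'_x|)^{2n}}{(n!)^2}
 \leq\exp\Big(r^2\sum_x|j'_x|^2\Big)\,,
\end{equation}
and similarly for $\bar A$. The bound is independent of the gauge field.
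Averaging with the positive measure proves Eq.~\eqref{eq:Zbound}.

\emph{Removing the volume.} The exponent in Eq.~\eqref{eq:Zbound} grows with
the volume. We localise it with the chessboard estimate \cite{FILS}. The vertex
is on-site and reflection symmetric, so property 3) persists at $\kappa>0$. Let
$X$ be a gauge-invariant bosonic observable in a cube $C$ whose side $b<L$ is a
power of two. Reflection $\Theta$ in a face of $C$ gives the Schwarz inequality
$|\langle X\rangle|^2\leq\langle X\,\Theta X\rangle$. Repeating it until the
copies fill the torus,
\begin{equation}\label{eq:chess}
 |\langle X\rangle|\leq\Big\langle\prod\text{reflected copies of }X
 \Big\rangle^{(b/L)^4}.
\end{equation}

First apply this at $\kappa=0$, with $b=1$ and $X=e^{\kappa(\OO_x+\OB_x)}$. The
right-hand side is $(Z_\kappa/Z_0)^{1/L^4}$. On the left, only equal powers of
$\OO$ and $\OB$ contribute, and Eq.~\eqref{eq:CS} gives
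$|\langle\OO^n\OB{}^n\rangle|\leq r^{2n}$. Hence
$|\langle X\rangle|\geq2-e^y\geq e^{-2y}$ for $y\leq1/20$, and
\begin{equation}\label{eq:lower}
 Z_\kappa\geq Z_0\,e^{-2yL^4}\,.
\end{equation}

Next take $j=\bar j=\kappa$ outside $C$. The ratio $F=Z[j,\bar j]/Z_\kappa$ is
then the expectation value, at coupling $\kappa$, of an observable in $C$. A
reflection maps $(j,\bar j)$ to $(\bar j^*,j^*)$. If $\phi$ is admissible in
$C$ and vanishes on its boundary sites, extend it with a change of sign at each
reflection. The extension is admissible, and $\mathcal E_x$ is the same in
every copy of $C$. Equations \eqref{eq:Zbound}, \eqref{eq:chess} and
\eqref{eq:lower} now give a bound independent of $L$,
\begin{equation}\label{eq:local}
 |F|\leq\exp\sum_{x\in C}(2y+\mathcal E_x)\,.
\end{equation}

\emph{The condensate.} In $C$, take $j=\kappa+z$, $\bar j=\kappa$ and $\phi=0$.
Then $F$ is a polynomial in $z$ with $F'(0)=b^4\langle\OO\rangle$. On the
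circle $|z|=\kappa$ we have $|F|\leq e^{9\tau/2}$, where $\tau=yb^4$. Cauchy's
inequality gives $\kappa|\langle\OO\rangle|\leq y\,e^{9\tau/2}/\tau$. We can
choose $b$ so that $0.04<\tau\leq0.64$, where $e^{9\tau/2}/\tau<30$. This
proves Eq.~\eqref{eq:cond}.

\emph{The unscreened susceptibility.} Let $C$ have side $\ell$, with the origin
at a central site. Take $j=\kappa e^{i\theta}$ and $\bar j=\kappa e^{-i\theta}$,
where
\begin{equation}
 \theta_x=\theta_1\,\delta_{x,0}+\theta_2\,\mathbf 1_{|x|\leq R}\,.
\end{equation}
Now $F$ is a trigonometric polynomial. Its first derivatives vanish at
$\theta=0$ because $\langle Q\rangle=0$. Thus
\begin{equation}\label{eq:Fourier}
\begin{split}
 F&=\sum_{n_1,n_2}F_{n_1n_2}\,e^{i(n_1\theta_1+n_2\theta_2)}\,,\\
 T(R)&=-\partial_1\partial_2F\big|_{\theta=0}=\sum_{n_1,n_2}n_1n_2F_{n_1n_2}\,.
\end{split}
\end{equation}

We bound the coefficients by a complex shift of the angles, a device familiar
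from spin systems \cite{MS}. Put $t=y\ell^4=e^{-h}$ and
$\mathrm{Im}\,\theta_i=\sigma_ih$, with arbitrary signs $\sigma_i$. Choose
$\phi$ piecewise linear in $|x|$, with
\begin{equation}
\begin{gathered}
 \phi(0)=-\big(\tfrac12\sigma_1+\sigma_2\big)h\,,\qquad
 \phi(R)=-\tfrac12\sigma_2h\,,\\
 \phi=0\quad\text{for }|x|\geq\tfrac32R\,.
\end{gathered}
\end{equation}
Its slope is at most $h/R\leq\mu$, so it is admissible. It vanishes on the
boundary of $C$, since $\ell/2-1\geq3R/2$.

Consider $u_x=\mathrm{Im}\,\theta_x+\phi_x$. At the origin it equals
$\sigma_1h/2$. For $0<|x|\leq R$ it lies between $-\sigma_1h/2$ and
$\sigma_2h/2$, and beyond $R$ it lies between $-\sigma_2h/2$ and zero. Hence
$\mathcal E_x=y\cosh2u_x\leq y\cosh h$ everywhere. For $t\leq1/20$,
Eq.~\eqref{eq:local} becomes
\begin{equation}
 |F|\leq\exp\big(\tfrac12+2t+\tfrac12t^2\big)<1.83\,.
\end{equation}
Shifting each contour in the direction that damps the Fourier integral gives
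$|F_{n_1n_2}|\leq1.83\,t^{|n_1|+|n_2|}$. Finally,
\begin{equation}
 |T(R)|\leq1.83\,\frac{4t^2}{(1-t)^4}\leq9t^2\,,
\end{equation}
which is Eq.~\eqref{eq:main}. This completes the proof.

\section{The Continuum: Identifying the $\eta_W$}
Equation \eqref{eq:cond} shows that the condensate vanishes at least linearly
with $\kappa$, even when the infinite-volume limit is taken first. This agrees
with the non-zero one-instanton value found in Refs.~\cite{DKS1,DKS2}, but
identifies it as a response to explicit breaking. The contact term in
Eq.~\eqref{eq:chi}, which the states have to cancel, is then at most of order
$\kappa^2$.

To constrain the spectrum, we use the representation \eqref{eq:KL} at the
distance $R$, far above the lattice spacing. Since $e^{MR}=y^{-M/\mu}$,
Eqs.~\eqref{eq:wT} and \eqref{eq:main} give
\begin{equation}\label{eq:wM}
 w(M)\leq9\,\ell^8\,y^{\,2-M/\mu}\,,\qquad \ell<\frac8\mu\ln\frac1y\,.
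\end{equation}
For every fixed $M<\mu$, this is $o(\kappa^2)$. If the mass of a particle
vanishes as any positive power of $\kappa$, then Eq.~\eqref{eq:PGB} implies
\begin{equation}\label{eq:fm}
 f^2m_\eta^2=O(\kappa^4\ln^8\kappa)\,.
\end{equation}
A boson that takes its mass from the susceptibility of the fermionless theory
would have $f^2m_\eta^2\propto\kappa$. One that is the phase of the
one-instanton condensate would have
$f^2m_\eta^2\propto\kappa\langle\OO\rangle\propto\kappa^2$. Both are excluded,
whatever the value of $f$.

The bound is also strong at physical couplings. Take $N=3$, a cutoff of 2~GeV
and bare quark masses above 1~MeV, and normalise $\sum_I|c_I|=1$. We assume
$\kappa<10^{-60}M_W^{-14}$, which leaves 21 orders of magnitude for the
instanton prefactor and the matching. In lattice units, we have $g_f\leq4000$
and $\kappa<4\times10^{-83}$, so we may take $y=10^{-121}$. Then
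$\mu\simeq5.6\times10^{-4}$, $R\simeq5\times10^5$ and $\ell=2^{21}$. Any
particle lighter than $1/R\simeq4$~keV must satisfy
\begin{equation}
 f^2m_\eta^2<2\times10^{-188}\ \text{GeV}^4\,.
\end{equation}
For comparison, with $v=246$~GeV, the natural one- and two-instanton scales are
$e^{-2\pi/\alpha_W}v^4\sim10^{-71}$~GeV$^4$ and
$e^{-4\pi/\alpha_W}v^4\sim10^{-152}$~GeV$^4$.

We can now locate the weight. We take the vacuum at $\kappa=0$ to be unique, so
that local correlators are continuous there. At fixed $x\neq0$,
$\langle Q(x)Q(0)\rangle/\kappa^2$ then tends to
$2\langle\OO(x)\OB(0)\rangle_{\kappa=0}$. This determines the limit of
$s\,dw/\kappa^2$. It cannot see weight that slides to $s=0$, which is how a
pseudo-Goldstone boson would escape, but Eq.~\eqref{eq:wM} shows that there is
none. Therefore
\begin{equation}\label{eq:final}
 w(M)=2\kappa^2\int_0^{M^2}\frac{ds}{s}\,\rho_\OO(s)+o(\kappa^2)
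\end{equation}
at every $M$ where the integral is continuous. Here $\rho_\OO$ is the spectral
density of $\OO$ in the theory without instantons.

For three generations, $\rho_\OO$ contains only electrically neutral states
with $B=L=3$, and the factor of two counts their antiparticles. In the observed
spectrum, the lightest neutral system with $B=3$ is the $^3$He atom. It has
$L=2$ and must be accompanied by at least one unbound neutrino. The spectrum
therefore starts with scattering states, at
\begin{equation}
 \sqrt{s_0}=m(^3\text{He})\simeq2.81\ \text{GeV}\,.
\end{equation}
The direct analogue of the proposal of Ref.~\cite{CST}, three hydrogen atoms,
lies $6.9$~MeV inside this continuum. Well above hadronic scales, dimensional
analysis gives $w(M)\propto\kappa^2M^{32}$, up to logarithms. Most of the
cancellation thus takes place at the highest energies of the effective theory.

This also shows why the general argument for a particle does not apply. The
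anomalous Ward identity used in Ref.~\cite{DKS1} requires states that couple to
both $Q$ and $\OO$. It does not require them to be one-particle states.

\section*{Conclusions and Outlook}
We determined which states cancel the electroweak topological susceptibility.
Hydrogen has exactly zero weight in the SM. With one generation its weight is
given by Eq.~\eqref{eq:wH}, and is below $10^{-10}$ of the total. In QCD and
QED with the 't~Hooft vertex, ultralight states carry a fraction that vanishes
at least as fast as $\kappa^2\ln^8\kappa$. The role assigned to the $\eta_W$ is
played by the continuum of Eq.~\eqref{eq:final}, with $B=L=\pm3$.

These statements rest on different assumptions. Equation \eqref{eq:Z3} needs
only the unbroken $\mathbb Z_3$. Equations \eqref{eq:cond} and \eqref{eq:main}
are proved under properties 1)--3), and their spectral reading uses Lorentz
invariance at long distances. The proof starts from the local action
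\eqref{eq:S}. It leaves out the $B$-conserving Fermi interactions and
$\theta_{\rm QCD}$, which spoil property 1). We expect both to be harmless, as
they are tiny compared with the gap to baryonic states, but we have not proved
this. An elementary electroweak axion, whether added by hand or motivated by
gravity \cite{DKS1}, is not excluded. It would be new physics.

Two extensions seem worthwhile: (i) to include the Fermi interactions in the
bound, and (ii) to follow the weight as the Higgs vacuum expectation value is
lowered towards the $\SU(2)_L$ confinement scale, where $\kappa$ is no longer
small and a pole may separate from the continuum.

\end{document}
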